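# Secret Key Agreement: A Short Proof of the General Capacity and the Second-Order Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi, Tyagi and Watanabe determined the secret key capacity of a general degraded source, and the second-order term in the maximum key length of a memoryless one. We prove both theorems by a short, self-contained argument. The original secrecy analysis slices the information spectrum and treats each slice under its own conditional distribution. Here the key is hashed once, under the source distribution, and each transcript is charged its own length. Secrecy then holds whether or not decoding succeeds. The converse is a single chain of inequalities and needs no hypothesis test. The argument also weakens one moment assumption and narrows the logarithmic remainder.

## I. Introduction

One party holds a random variable (RV) $X$, another holds $Y$, and an eavesdropper holds $Z$. The parties talk over an authenticated public channel, and the eavesdropper hears everything they say. How long a secret key can they produce, if the error probability may be $\epsilon$ and the distance from perfect secrecy may be $\delta$? We write $S_{\epsilon,\delta}(X,Y\mid Z)$ for the answer.

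The problem goes back to Maurer [11] and to Ahlswede and Csiszár [1]. For independent and identically distributed (IID) observations with a Markov chain $X-Y-Z$, they found the optimal rate $I(X\wedge Y\mid Z)$. Under the same Markov condition, Hayashi, Tyagi and Watanabe [6] proved that a general source has capacity

$$C=\underline I(\mathbf X\wedge\mathbf Y\mid\mathbf Z),$$

and that an IID source satisfies

$$S_{\epsilon,\delta}(X^n,Y^n\mid Z^n)=nI(X\wedge Y\mid Z)-\sqrt{nV}\,Q^{-1}(\epsilon+\delta)+O(\log n).$$

Here $Q$ is the standard Gaussian tail and $V$ is the variance of the conditional information density. We reprove these results as Theorems 7 and 8. Both come from the fact that $S_{\epsilon,\delta}$ is close to the $(\epsilon+\delta)$-quantile of that density.

The protocol of [6] sends hash values of $X$ until the second party can decode, and then hashes $X$ to a key. We keep this design. The difficulty is that the amount of communication is random and is correlated with the eavesdropper's uncertainty. In [6] this is handled by conditioning on a slice of the spectrum of $P_{X|Y}$ and on successful decoding. Unlikely slices are discarded, and a min-entropy and a transcript count are bounded on each remaining slice. We know of no earlier proof that avoids this conditioning.

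Two observations make it unnecessary. First, the string $F$ sent by the first party is *always* at most $-\log P_{X|Y}(X|Y)$ bits long, plus a fixed margin, even when decoding fails. Second, the weights $2^{-|f|}$ sum to $L$ over all binary strings $f$ of lengths $1,\dots,L$. Using these weights in the usual second-moment calculation for hashing charges each realization $|F|+\log L$ bits. This is all that the secrecy proof needs.

The tools themselves are known. Slepian–Wolf coding with a stop signal appears in [3], [15], [2], [6], [13], and our Lemma 3 is essentially Kozachinskiy's [9, Lemma 3.1]. Lemma 4 is the leftover hash calculation [7] with a reference measure, as in [12] and [16, Theorem 1]. Kraft-type accounting for reconciliation transcripts is used for quantum key distribution in [8]. Li and Anantharam [10] use a related stopping rule for variable-length keys when there is no $Z$. Our contribution is to combine the sure length bound with the weighted hashing bound, and so obtain the theorems of [6] directly.

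The converse in [6] is the conditional independence testing bound of Tyagi and Watanabe [14]. We keep its two ingredients, the product structure of protocols and the Cauchy–Schwarz inequality. We apply them to the key itself, without the reduction to testing.

Section II gives the definitions, Section III the upper bound and Section IV the protocol. Sections V and VI deduce the two theorems. These five sections are the whole proof; beyond elementary inequalities, they use only maximal coupling and the Berry–Esseen theorem. Section VII compares the argument with the original, and the Appendix recovers the single-shot bounds of [6].

## II. Secret keys

The model is that of [6]. The RVs $X,Y,Z$ take values in countable sets, and logarithms are to base 2. The parties have local randomness $U_x$ and $U_y$, with $U_x$, $U_y$ and $(X,Y,Z)$ mutually independent. They exchange discrete messages for finitely many rounds. Each message is a function of the sender's observation, the sender's randomness and the earlier messages.

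Let $\mathbf F$ be the transcript and let $W=(\mathbf F,Z)$ be the eavesdropper's view. The parties output functions $K_x$ of $(U_x,X,\mathbf F)$ and $K_y$ of $(U_y,Y,\mathbf F)$, with values in $\{1,\dots,M\}$. Write $\|\cdot\|$ for total variation distance. For an RV $K$ with values in $\{1,\dots,M\}$, put

$$d(K\mid W)=\|P_{KW}-P_{\rm unif}\times P_W\|=\sum_{k,w}\Big(P_{KW}(k,w)-\frac{P_W(w)}M\Big)^+ .$$

**Definition 1.** An RV $K$ is an *$(\epsilon,\delta)$-secret key* ($(\epsilon,\delta)$-SK) if, for some protocol,

$$P(K_x=K_y=K)\ge1-\epsilon\qquad\text{and}\qquad d(K\mid W)\le\delta .$$

The supremum of $\log M$ over all such keys is $S_{\epsilon,\delta}(X,Y\mid Z)$.

As in [6], neither party has to compute $K$ itself. This allows secrecy to be bought with reliability. The next statement merges Propositions 1 and 2 of [6].

**Proposition 1 (Trading reliability for secrecy).** *Suppose that a protocol satisfies $P(K_x\ne K_y)\le\epsilon_0<\epsilon$ and $d(K_x\mid W)\le\epsilon+\delta-\epsilon_0$, where $\delta\ge0$. Then it yields an $(\epsilon,\delta)$-SK.*

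*Proof.* Put $s=\epsilon-\epsilon_0$ and

$$R=\frac{\delta}{s+\delta}\,P_{K_xW}+\frac{s}{s+\delta}\,P_{\rm unif}\times P_W .$$

The two distributions being mixed are at distance at most $s+\delta$. So $R$ is within $s$ of the first and within $\delta$ of the second. Its $W$-marginal is $P_W$.

Any two distributions on a finite set have a *maximal coupling*, under which the coordinates differ with probability equal to their distance. Given $W=w$ and $K_x$, draw $K$ using the maximal coupling of $P_{K_x|W=w}$ and $R(\cdot\mid w)$. Then $P_{KW}=R$ and $P(K\ne K_x)\le s$. Thus $d(K\mid W)\le\delta$, and $K_x=K_y=K$ fails with probability at most $\epsilon_0+s=\epsilon$. ∎

We use the notation $h(x|y)=-\log P_{X|Y}(x|y)$, and likewise $h(x|z)$. The conditional information density is

$$i=\log\frac{P_{XY|Z}(X,Y|Z)}{P_{X|Z}(X|Z)\,P_{Y|Z}(Y|Z)} .$$

If $X-Y-Z$ is a Markov chain, then $P_{X|YZ}=P_{X|Y}$, and therefore

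$$i=h(X|Z)-h(X|Y)\quad\text{almost surely}.\tag{1}$$

For $0<\alpha<1$, let $q(\alpha)$ be the largest $\lambda$ with $P(i<\lambda)\le\alpha$. It exists because $P(i<\lambda)$ is left-continuous in $\lambda$ and increases from 0 to 1.

## III. Upper bound on $S_{\epsilon,\delta}(X,Y\mid Z)$

**Theorem 2.** *Let $\tilde P_{XYZ}$ be any distribution under which $X$ and $Y$ are independent given $Z$. If an $(\epsilon,\delta)$-SK with $M$ values exists, then for every real $\lambda$,*

$$P\Big(\log\frac{P_{XYZ}(X,Y,Z)}{\tilde P_{XYZ}(X,Y,Z)}<\lambda\Big)\le\epsilon+\delta+\sqrt{2^\lambda/M}.\tag{2}$$

*In particular, for $0<\eta<1-\epsilon-\delta$,*

$$S_{\epsilon,\delta}(X,Y\mid Z)\le q(\epsilon+\delta+\eta)+2\log(1/\eta).\tag{3}$$

*Proof.* Run the same protocol on the source $\tilde P$. Given $Z$, the pairs $(U_x,X)$ and $(U_y,Y)$ are then independent. Each message constrains only its sender's pair, so the event $\{\mathbf F=f\}$ is a product set, and conditioning on it preserves this independence. Hence there are probability distributions $a_w$ and $a'_w$ with

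$$\tilde P(K_x=K_y=k,\ W=w)=\tilde P_W(w)\,a_w(k)\,a'_w(k).$$

Let $G$ be the event in (2), and put

$$m(k,w)=P(G,\ K_x=K_y=K=k,\ W=w).$$

Clearly $m\le P_{KW}$. Since $P_{XYZ}\le2^\lambda\tilde P_{XYZ}$ on $G$, we also have $m(k,w)\le2^\lambda\tilde P_W(w)a_w(k)a'_w(k)$. Therefore

$$\begin{aligned}
P(G)-\epsilon&\le\sum_{k,w}m(k,w)\\
&\le\delta+\sum_{k,w}\min\Big\{m(k,w),\frac{P_W(w)}M\Big\}\\
&\le\delta+\sqrt{2^\lambda/M}\,\sum_{k,w}\sqrt{P_W(w)a_w(k)}\,\sqrt{\tilde P_W(w)a'_w(k)}\\
&\le\delta+\sqrt{2^\lambda/M}.
\end{aligned}$$

The first step is reliability. The second is secrecy together with $m\le P_{KW}$. The third uses $\min\{u,v\}\le\sqrt{uv}$, and the last is Cauchy–Schwarz.

For (3), take $\tilde P=P_{X|Z}P_{Y|Z}P_Z$ and $2^\lambda=M\eta^2$. Then (2) says that $\log M-2\log(1/\eta)\le q(\epsilon+\delta+\eta)$. ∎

## IV. The secret key agreement protocol

### A. Formal description of the protocol

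Fix positive integers $L$ and $M$ and a margin $\gamma>0$. Define

$$\ell(x,y)=\lceil h(x|y)+\gamma\rceil ,$$

with $\ell(x,y)=\infty$ when $P_{X|Y}(x|y)=0$. The protocol uses two fixed, publicly known maps. One gives each $x$ a label $b(x)\in\{0,1\}^L$, and the other gives it a key value $\kappa(x)\in\{1,\dots,M\}$.

> **Protocol 1.** In round $t=1,\dots,L$:
>
> 1. The first party sends the $t$th bit of $b(X)$.
> 2. Call $x$ a *candidate* if $\ell(x,Y)=t$ and $b(x)$ begins with the $t$ bits received. If there is a candidate, the second party takes the first one in a fixed ordering as $\hat X$, and replies "stop".
> 3. If there is none, it replies "continue", except in round $L$, where it replies "stop" and takes a fixed symbol as $\hat X$.
>
> The outputs are $K_x=\kappa(X)$ and $K_y=\kappa(\hat X)$.

Let $F$ be the string sent by the first party. Its length $|F|$ determines all the replies, so we identify the transcript $\mathbf F$ with $F$. Neither $F$ nor $\hat X$ depends on $\kappa$.

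### B. Performance analysis of the protocol

We choose $b$ for reliability and then $\kappa$ for secrecy.

**Lemma 3 (Reconciliation).** *For every $b$ we have $|F|\le\ell(X,Y)$. For some $b$,*

$$P(\hat X\ne X)\le P(\ell(X,Y)>L)+2^{-\gamma}.$$

*Proof.* If $\ell(X,Y)>L$, the length bound is trivial. Otherwise $X$ is itself a candidate in round $\ell(X,Y)$, so the protocol stops by that round and $\hat X$ is a candidate.

In the latter case, an error requires some $x'\ne X$ with $\ell(x',Y)\le L$ whose label agrees with $b(X)$ in the first $\ell(x',Y)$ bits. Choose the labels independently and uniformly. Given $(X,Y)=(x,y)$, such an $x'$ exists with probability at most

$$\sum_{x'}2^{-\ell(x',y)}\le2^{-\gamma}\sum_{x'}P_{X|Y}(x'|y)=2^{-\gamma}.$$

Some $b$ does at least as well as the average. ∎

**Lemma 4 (Hashing against a string of variable length).** *Let $F$ be a random binary string, jointly distributed with $(X,Z)$ in any way, whose length takes at most $L$ values. For every real $\mu$ there is a map $\kappa$ into $\{1,\dots,M\}$ with*

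$$d(\kappa(X)\mid F,Z)\le P\big(h(X|Z)-|F|<\mu\big)+\tfrac12\sqrt{ML\,2^{-\mu}}.$$

*Proof.* Below, $f$ ranges over strings of the possible lengths and $z$ over the support of $Z$. Put

$$\nu(f,z)=2^{-|f|}P_Z(z),\qquad p(x,f,z)=P_{XFZ}(x,f,z)\,\mathbb 1\{h(x|z)-|f|\ge\mu\}.$$

Each length contributes 1 to the total mass of $\nu$. Also $P_{XFZ}\le P_{X|Z}P_Z$. Hence

$$\sum_{f,z}\nu(f,z)\le L\qquad\text{and}\qquad p(x,f,z)\le2^{-\mu}\nu(f,z).\tag{4}$$

Let $\xi_k(x)=\mathbb 1\{\kappa(x)=k\}-1/M$ and $D_k(f,z)=\sum_xp(x,f,z)\,\xi_k(x)$. Since $\frac12\sum_k|\xi_k(x)|\le1$,

$$\begin{aligned}
d(\kappa(X)\mid F,Z)&=\frac12\sum_{k,f,z}\Big|\sum_xP_{XFZ}(x,f,z)\,\xi_k(x)\Big|\\
&\le P\big(h(X|Z)-|F|<\mu\big)+\frac12\sum_{k,f,z}|D_k(f,z)|.
\end{aligned}$$

Choose the values $\kappa(x)$ independently and uniformly. For fixed $k$, the $\xi_k(x)$ are independent, with mean zero and variance at most $1/M$. By (4),

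$$\mathbb E\,D_k(f,z)^2\le\frac1M\sum_xp(x,f,z)^2\le\frac{2^{-\mu}\nu(f,z)}M\sum_xp(x,f,z).$$

As $p$ has total mass at most 1, Cauchy–Schwarz gives

$$\mathbb E\sum_{k,f,z}|D_k|\le\Big(\sum_{k,f,z}\nu\Big)^{1/2}\Big(\sum_{k,f,z}\frac{\mathbb E D_k^2}{\nu}\Big)^{1/2}\le\sqrt{ML}\,\sqrt{2^{-\mu}}.$$

Some $\kappa$ does at least as well as the average. ∎

The two lemmas combine into a bound for arbitrary sources.

**Theorem 5.** *For every real $\lambda$, the maps $b$ and $\kappa$ can be chosen so that*

$$\begin{aligned}
P(K_x\ne K_y)&\le P\big(h(X|Y)>L-\gamma\big)+2^{-\gamma},\\
d(K_x\mid W)&\le P\big(h(X|Z)-h(X|Y)<\lambda\big)+\tfrac12\sqrt{ML\,2^{\gamma+1-\lambda}}.
\end{aligned}$$

*Proof.* Take $b$ from Lemma 3. This gives the first bound for every $\kappa$, and it gives $|F|\le h(X|Y)+\gamma+1$. Now take $\kappa$ from Lemma 4 with $\mu=\lambda-\gamma-1$. ∎

**Corollary 6.** *Let $X-Y-Z$ be a Markov chain. Let $\delta\ge0$, $\epsilon+\delta<1$ and $0<\eta<\epsilon/3$. If the positive integer $L$ satisfies*

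$$P\big(h(X|Y)>L-\log(1/\eta)\big)\le\eta,\tag{5}$$

*then*

$$S_{\epsilon,\delta}(X,Y\mid Z)\ge q(\epsilon+\delta-3\eta)-3\log(1/\eta)-\log L.\tag{6}$$

*Proof.* Put $\gamma=\log(1/\eta)$, $\lambda=q(\epsilon+\delta-3\eta)$ and $N=\eta^32^\lambda/L$. The right side of (6) is $\log N$, so we may assume $N\ge1$. Take $M=\lceil N\rceil\le2N$. By Theorem 5 and (1),

$$P(K_x\ne K_y)\le2\eta,\qquad d(K_x\mid W)\le(\epsilon+\delta-3\eta)+\eta .$$

Apply Proposition 1 with $\epsilon_0=2\eta$. ∎

## V. Secret key capacity for general sources

Let $(X_n,Y_n,Z_n)$, $n\ge1$, be any sequence of sources. Write $i_n$ and $q_n$ for the density and the quantile of the $n$th source, and put $h_n=h(X_n|Y_n)$. Following [5] and [6], define

$$\begin{aligned}
\underline I(\mathbf X\wedge\mathbf Y\mid\mathbf Z)&=\sup\{R:P(i_n<nR)\to0\},\\
\overline H(\mathbf X\mid\mathbf Y)&=\inf\{R:P(h_n>nR)\to0\}.
\end{aligned}$$

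**Definition 2.** The *secret key capacity* $C$ is the supremum of $\liminf_n\frac1nS_{\epsilon_n,\delta_n}(X_n,Y_n\mid Z_n)$ over all nonnegative sequences with $\epsilon_n+\delta_n\to0$.

**Theorem 7** ([6, Theorem 8]). *If $X_n-Y_n-Z_n$ is a Markov chain for every $n$ and $\overline H(\mathbf X\mid\mathbf Y)<\infty$, then $C=\underline I(\mathbf X\wedge\mathbf Y\mid\mathbf Z)$.*

*Proof.* Let $R>\underline I$. There is a $c\in(0,1)$ such that $P(i_n<nR)>c$, and hence $q_n(c)<nR$, for infinitely many $n$. Eventually $\epsilon_n+\delta_n\le c/2$. Then (3) with $\eta=c/2$ gives $S_{\epsilon_n,\delta_n}\le nR+2\log(2/c)$ for infinitely many $n$. So $C\le R$.

Let $R<\underline I$, so that $p_n=P(i_n<nR)\to0$. Take

$$L=n^2,\qquad\eta_n=\max\{1/n,\ P(h_n>n^2-\log n)\},\qquad\epsilon_n=p_n+4\eta_n,\qquad\delta_n=0.$$

Then $\eta_n\to0$ because $\overline H<\infty$, and (5) holds because $\log(1/\eta_n)\le\log n$. Since $q_n(p_n+\eta_n)\ge nR$, the bound (6) gives $S_{\epsilon_n,0}\ge nR-5\log n$ for all large $n$. So $C\ge R$. ∎

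## VI. Second-order asymptotics of secret key rates

Now let $(X^n,Y^n,Z^n)$ consist of $n$ IID copies of $(X,Y,Z)$. Assume that

$$H=H(X|Y)<\infty\qquad\text{and}\qquad\mathbb E|i|^3<\infty .$$

These conditions follow from those of [6], where $h(X|Y)$ must also have finite variance. Put $I=\mathbb E\,i=I(X\wedge Y\mid Z)$, $V=\operatorname{Var}(i)$ and $T=\mathbb E|i-I|^3$.

**Theorem 8** ([6, Theorem 9]). *Let $X-Y-Z$ be a Markov chain, and let $\epsilon>0$, $\delta\ge0$ and $\epsilon+\delta<1$. Then*

$$S_{\epsilon,\delta}(X^n,Y^n\mid Z^n)=nI-\sqrt{nV}\,Q^{-1}(\epsilon+\delta)+r_n,$$

*where $-3\log n-O(1)\le r_n\le\log n+O(1)$.*

*Proof.* The density $i_n$ is a sum of $n$ IID copies of $i$. If $V>0$, the Berry–Esseen theorem [4, Section XVI.5] states that

$$\big|P(i_n<nI-t\sqrt{nV})-Q(t)\big|\le B/\sqrt n\quad\text{for all real }t,$$

where $B=3T/V^{3/2}$. Hence, for $B/\sqrt n<\alpha<1-B/\sqrt n$,

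$$nI-\sqrt{nV}\,Q^{-1}\big(\alpha-B/\sqrt n\big)\le q_n(\alpha)\le nI-\sqrt{nV}\,Q^{-1}\big(\alpha+B/\sqrt n\big).$$

Since $Q^{-1}$ is Lipschitz near $\epsilon+\delta$, for each fixed real $c$ we get

$$q_n\big(\epsilon+\delta+c/\sqrt n\big)=nI-\sqrt{nV}\,Q^{-1}(\epsilon+\delta)+O(1).\tag{7}$$

If $V=0$, then $q_n\equiv nI$ and (7) again holds.

Take $\eta=n^{-1/2}$, with $n$ large. The upper bound on $r_n$ follows from (3) and (7). For the lower bound, take $L=\lceil(H+1)n^{3/2}\rceil$. Markov's inequality gives

$$P\big(h_n>L-\tfrac12\log n\big)\le\frac{nH}{L-\frac12\log n}\le\eta ,$$

which is (5). Since $3\log(1/\eta)+\log L=3\log n+O(1)$, the claim follows from (6) and (7). ∎

**Remark 1.** The proof in [6] gives the coefficients $-11/2$ and $3/2$ in place of $-3$ and $1$.

## VII. Discussion: What has been removed?

The secrecy proof in [6] uses an auxiliary slice index that depends on all three observations and on the decoding error. It also uses a division of the indices into good and bad, and a conditional distribution, a min-entropy bound and a transcript count for each good index. All of this is replaced by the two inequalities in (4). Reliability and secrecy no longer interact, because Lemma 4 holds for every $F$ and the length bound in Lemma 3 holds for every $b$. Nor do we need to locate the spectrum of $P_{X|Y}$: a crude upper cutoff $L$ is enough.

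The converse in [6] introduces a second definition of a key and compares it with the first. It then constructs a test, applies data processing to the optimal type II error, and quotes two further results to return to the information spectrum. Theorem 2 needs none of these steps.

What remains is a union bound, a variance calculation, a coupling and the chain of inequalities in Section III.

## Appendix

Nothing below is needed for Theorems 7 and 8. We check that the single-shot bounds and the stricter secrecy statement of [6] also follow.

### A. The conditional independence testing bound

Let $\beta_\alpha(P,\tilde P)$ be the infimum of the type II error over tests whose type I error is at most $\alpha$. Accept $P$ when $P_{XYZ}\ge M\eta^2\tilde P_{XYZ}$. The type II error is at most $1/(M\eta^2)$, and by (2) the type I error is at most $\epsilon+\delta+\eta$. Hence

$$\log M\le-\log\beta_{\epsilon+\delta+\eta}(P,\tilde P)+2\log(1/\eta),$$

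which is [6, Theorem 3].

### B. The single-shot lower bound

Let $\lambda_{\max}=\lambda_{\min}+L\Delta$ with $\lambda_{\min},\Delta>0$, and put $p_0=P\big(h(X|Y)\notin[\lambda_{\min},\lambda_{\max})\big)$. Allow stopping only in the rounds

$$t_j=\lceil\lambda_{\min}+j\Delta+\gamma\rceil,\qquad1\le j\le L.$$

That is, use labels of length $t_L$, and let $\ell(x,y)$ be the least $t_j$ with $t_j\ge h(x|y)+\gamma$, or $\infty$ if there is none.

Lemma 3 holds with the same proof and with $t_L$ in place of $L$. The length $|F|$ takes at most $L$ values. Outside an event of probability $p_0$, we have $\ell(X,Y)\le t_L$ and $|F|\le h(X|Y)+\Delta+\gamma+1$. Lemma 4 with $\mu=\lambda-\gamma-1$ therefore gives

$$\begin{aligned}
P(K_x\ne K_y)&\le p_0+2^{-\gamma},\\
d(K_x\mid W)&\le P\big(h(X|Z)-h(X|Y)<\lambda+\Delta\big)+p_0+\tfrac12\sqrt{2LM\,2^{\gamma-\lambda}}.
\end{aligned}$$

Theorem 5 of [6] has $L2^{-\gamma}$ in the first line. In the second it has $L^3$ in place of $2L$, and the extra terms $1/L+L2^{-\gamma}$. So it follows for $L\ge2$. It also follows for $L=1$, where its secrecy bound exceeds 1.

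### C. Keys held by a party

If $Z$ is a function of $X$, the first party knows $(K_x,W)$. It can then draw the key $K$ of Proposition 1 itself and use it as its output. If $Z$ is a function of $Y$, the second party can do the same starting from $K_y$, since

$$d(K_y\mid W)\le d(K_x\mid W)+P(K_x\ne K_y).$$

This only replaces $3\eta$ by $5\eta$ in the argument of $q$ in (6), with $\eta<\epsilon/5$. In both cases Theorems 7 and 8 remain true when the secrecy condition is imposed on a party's actual output, as was noted in [6].
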